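\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\numberwithin{figure}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{block}[equation]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Yro}{Y^{\mathrm{ro}}}
\newcommand{\Dro}{D^{\mathrm{ro}}}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\ord}{ord}

\title{On the gyrograph of an isolated plane curve singularity}
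\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portilla Cuadrado and Sigur{\dh}sson showed that the invariant spine of an
isolated plane curve singularity, weighted by Hironaka numbers, is a
gyrograph, from which one reads off the homotopy class of the geometric
monodromy and the integral variation map.

We give a short proof of this theorem. The argument of a transverse linear
function is constant along the flow that defines the spine, and the monodromy
increases it by the inverse Hironaka number. The Milnor fiber is therefore a
union of rectangles on which the monodromy is a shear, and a gyration records
the rectangles crossed by a sheared trajectory. No special analytic model is
used, and no transition map of the flow is computed. We also correct two
inequalities in the original definition of a gyrograph.
\end{abstract}

\tableofcontents

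\section{Introduction}

Let $f\in\C\{x,y\}$ define an isolated plane curve singularity $(C,0)$. Its
Milnor fiber $F$ is a compact, connected, oriented surface. Going once around
the Milnor fibration gives the \emph{geometric monodromy}
\[
  G:F\to F,
\]
which can be taken to fix $\partial F$ pointwise. It induces the algebraic
monodromy on $H_1(F;\Z)$, and a finer invariant, the \emph{variation map}
\[
  \Var:H_1(F,\partial F;\Z)\to H_1(F;\Z),\qquad [c]\mapsto[G(c)-c].
\]

A'Campo described $(F,G)$ in terms of an embedded resolution \cite{AC75}. He
later proposed to encode monodromies by safe walks on t\^ete-\`a-t\^ete graphs
\cite{ACtat}, an idea developed in \cite{AFPP,PS17}. Building on their work
\cite{PS23}, Portilla Cuadrado and Sigur{\dh}sson constructed in \cite{PS25} a
vector field on a version of A'Campo's model, whose stable manifolds form a
graph, the \emph{invariant spine}. Their main theorem
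\cite[Theorem 8.2.3]{PS25} says that $G$, up to homotopy, and $\Var$ are
computed by certain walks on this graph, called \emph{gyrations}, which are
governed by the Hironaka numbers.

Their proof takes place in an analytic model, glued from explicit charts
according to an ordering of the resolution graph. In these charts they find
formulas for the maps by which the flow carries one separating torus to the
next, and then multiply the Jacobian matrices of these maps along the graph.

The proof given here, of Theorem~\ref{thm:gyro}, replaces these computations by
the identity
\[
  \varphi\circ G=\varphi+\lambda .
\]
Here $\varphi=\arg x$ for a coordinate $x$ transverse to $C$, and $\lambda$ is
the function on $F$ which interpolates the inverse Hironaka numbers. The
identity is immediate from the definition of $G$. Along a trajectory $\varphi$
is constant, so along its image $\varphi-\lambda$ is constant. Cutting $F$
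along all separatrices leaves rectangles, and the image leaves each rectangle
either above or below the singular point on its side. These two possibilities
are the two things that a gyration can do at an edge. The same argument gives
the monodromy when applied to a stable separatrix, and the variation map when
applied to an unstable one.

The ingredients have precedents. That the monodromy rotates a generic linear
function, at speeds given by polar quotients, is the idea of L\^e's carousel
\cite{Le75,Le78}. The growth of the Hironaka numbers is due to L\^e, Michel and
Weber \cite{LMW}; see also \cite{MM}. We include its short proof. The constancy
of $\arg x$ along trajectories appears in \cite[proof of Theorem 5.2.2]{PS25},
where it serves to bound the set of nongeneric angles, but it is not used in
the proof of the main theorem there. Cutting a surface into flow rectangles is
standard for translation surfaces \cite{Vee}. From \cite{PS25}, our proof takes
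only definitions.

The statement needs one correction. The two inequalities printed in
\cite[8.1.6]{PS25}, which tell a gyration when to turn, have to be replaced by
\eqref{eq:abs} and \eqref{eq:rel} below. The replacements agree with the proof
and with the matrices in that paper, and with either printed inequality the
theorem would be false.

\subsubsection*{Outline of the paper}

Section~\ref{s:prep} recalls the model of the Milnor fiber, its monodromy and
its flow. In Section~\ref{s:dyn} we prove the identity above and cut the fiber
into rectangles. In Section~\ref{s:gyro} we recall gyrographs, prove the
theorem, and give the examples which justify the corrected inequalities.

\section{Preparation}\label{s:prep}

Angles are measured in full turns, so that $\arg$ takes values in $\R/\Z$.
Paths are composed from left to right, $\bar\gamma$ is the reverse of $\gamma$,
and $\simeq$ denotes homotopy with fixed end points.

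\subsection{Initial data}

Let $f$ be reduced and singular at the origin, and let $Y\to\C^2$ be the
minimal embedded resolution of $C$. Its dual graph $\Gamma$ is a tree with a
vertex $i$ for each component $D_i$ of the total transform. The components of
the strict transform give the \emph{arrowheads}. We direct $\Gamma$ away from
the vertex $0$ of the first blow-up. An edge is \emph{live} if it lies on a
directed path ending at an arrowhead, and \emph{dead} otherwise. A vertex is
\emph{invariant} if a live edge leaves it.

Assume that $\{x=0\}$ is not tangent to $C$. Its strict transform then meets
$D_0$ transversely at a point $q$, and meets no other $D_i$. Set
\[
  m_i=\ord_{D_i}f,\qquad c_i=\ord_{D_i}x,\qquad \lambda_i=c_i/m_i .
\]
Thus $\lambda_i$ is the inverse of the \emph{Hironaka number} $h_i=m_i/c_i$.
At an arrowhead, $m_i=1$ and $c_i=\lambda_i=0$. On each exceptional curve $D_i$
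we have the nonzero rational function
\[
  f_i=\left.\left(f^{c_i}/x^{m_i}\right)\right|_{D_i}.
\]

\begin{lemma}\label{lem:growth}
For an edge $j\to i$, the integer
$n_{ji}=c_jm_i-m_jc_i=m_jm_i(\lambda_j-\lambda_i)$ is positive if the edge is
live, and zero if it is dead. If $i$ is invariant, then the zeros of $f_i$ are
the points of the live edges leaving $i$. Its only pole is the point of the
edge entering $i$, or $q$ if $i=0$.
\end{lemma}

\begin{proof}
The function $f_i$ has order $n_{i\ell}$ at $D_i\cap D_\ell$ for $i\to\ell$,
order $-n_{ji}$ at $D_j\cap D_i$ for $j\to i$, order $-m_0$ at $q$ if $i=0$,
and order zero elsewhere. The orders add up to zero, so
$n_{ji}=\sum_{i\to\ell}n_{i\ell}$ whenever $D_i$ is exceptional and $i\neq0$.
If $i$ is an arrowhead, then $n_{ji}=c_j>0$. The lemma follows by induction,
starting from the ends of the tree.
\end{proof}

\subsection{Description of the invariant Milnor fiber}

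\begin{block}
We recall the construction of \cite[\S3.4]{PS25}. Let $\Yro$ be the real
oriented blow-up of $Y$ along all the $D_i$. The function $\arg f$ extends to
$\Yro$. Fix an angle $\theta$, and let $\Dro_{i,\theta}$ be the part of
$\{\arg f=\theta\}$ which lies over $D_i$.

For an invariant vertex $i$, let $F_i$ be obtained from $\Dro_{i,\theta}$ by
collapsing to a point each boundary circle that belongs to a dead edge. It is
an $m_i$-fold cyclic branched covering of the real oriented blow-up of $D_i$ at
the points of the live edges. This gives a complex structure to the interior of
$F_i$, and we regard $f_i$ as a function on it. Let $G:F_i\to F_i$ be the deck
transformation which rotates the directions normal to $D_i$ by $1/m_i$.

For a live edge $j\to i$, let $\alpha,\beta$ be the arguments of local
equations of $D_j,D_i$. They are coordinates on the torus in $\Yro$ over
$D_j\cap D_i$, where $\arg f=m_j\alpha+m_i\beta+\const$. Define a union of
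annuli, and a map of it, by
\[
\begin{split}
  F_{ji}&=[0,1]\times\{(\alpha,\beta)\mid\arg f=\theta\},\\
  G(\rho,\alpha,\beta)
  &=\Bigl(\rho,\ \alpha+\frac{1-\rho}{m_j},\ \beta+\frac{\rho}{m_i}\Bigr).
\end{split}
\]
Glue the end $\rho=0$ to $F_j$. Glue the end $\rho=1$ to $F_i$, unless $i$ is
an arrowhead; in that case this end is a boundary circle, on which $G$ is the
identity.

The resulting surface $F$ and homeomorphism $G$ are the Milnor fiber
$A^{\mathrm{inv}}_\theta$ and the geometric monodromy $G_\theta$ of
\cite{PS25}. They are A'Campo's model \cite{AC75}, with the disks lying over
the dead branches of $\Gamma$ collapsed to points.
\end{block}

\subsection{Description of the flow}\label{ss:flow}

\begin{block}
The vector field of \cite[\S3.5]{PS25} equals $\partial_\rho$ on $F_{ji}$. In
the interior of $F_i$ it is, away from its zeros, a positive multiple of
$-\nabla\log|f_i|$. We only need its oriented trajectories. In $F_i$, these are
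the curves along which $\arg f_i$ is constant and $|f_i|$ decreases, and they
are permuted by $G|_{F_i}$. The zeros form two finite $G$-invariant sets.
\begin{itemize}
\item The set $\Rep\subset F_0$ of \emph{repellers} consists of the $m_0$
points over $q$. Near each of them, $f_0=\zeta^{-m_0}$ in a suitable complex
coordinate $\zeta$, and the trajectories are outgoing rays.
\item The set $\Sigma$ consists of the points of the $F_i$ which lie over the
point of a dead edge, or over a critical point of $f_i$ with value in $\C^*$.
Near each of them, $-\log f_i=\const+\zeta^d$ in a suitable coordinate, for
some $d\geq1$. So $d$ incoming trajectories, the \emph{stable prongs},
alternate with $d$ outgoing ones, the \emph{unstable prongs}.
\end{itemize}
\end{block}

\begin{definition}
The angle $\theta$ is \emph{generic} if no trajectory joins two points of
$\Sigma$. The \emph{invariant spine} $S\subset F$ is the union of $\Rep$,
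$\Sigma$ and the stable prongs.
\end{definition}

In \cite{PS25}, these definitions are applied to an explicit germ of each
topological type, for which all but finitely many angles are generic. What
follows holds for any germ $f$ and any generic angle.

\section{Dynamics of the vector field}\label{s:dyn}

Let $\hat F$ be the real oriented blow-up of $F$ at $\Rep$, and let $\Theta$ be
the union of the new circles, oriented counterclockwise. The map $G$ is
holomorphic near $\Rep$, so it lifts to $\hat F$.

\subsection{The monodromy as a shear}

Define a continuous function $\lambda:\hat F\to[0,\lambda_0]$ by
\[
  \lambda=\lambda_i\ \text{ on }F_i,\qquad
  \lambda=(1-\rho)\lambda_j+\rho\lambda_i\ \text{ on }F_{ji}.
\]
It is $G$-invariant and vanishes on $\partial F$. Along a trajectory it is
constant in each $F_i$ and, by Lemma~\ref{lem:growth}, strictly decreasing in
each $F_{ji}$.

\begin{lemma}\label{lem:shear}
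The argument of $x$ induces a continuous map $\varphi:\hat F\to\R/\Z$. This map
is constant along trajectories, restricts to an angle coordinate on each circle
of $\Theta$, and satisfies
\begin{equation}\label{eq:shear}
  \varphi\circ G=\varphi+\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Away from the strict transform of $\{x=0\}$, the function $x$ is locally a unit
times a monomial in equations of the $D_i$, so $\varphi=\arg x$ extends to that
part of $\Yro$. On $F_{ji}$ we take it independent of $\rho$, that is,
$\varphi=c_j\alpha+c_i\beta+\const$. Over $D_i$, the definition of $f_i$ gives
\begin{equation}\label{eq:phi}
  m_i\varphi=c_i\theta-\arg f_i .
\end{equation}
Hence $\varphi$ is constant on any connected set on which $\arg f_i$ is
constant. This applies to the collapsed circles and to the trajectories. Near a
repeller, \eqref{eq:phi} gives $\varphi=\arg\zeta+\const$, which proves the
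statement about $\Theta$.

Rotating the directions normal to $D_i$ by an angle $\epsilon$ adds
$c_i\epsilon$ to $\arg x$. So $G$ adds $c_i/m_i$ to $\varphi$ on $F_i$, and it
adds $(1-\rho)c_j/m_j+\rho c_i/m_i$ on $F_{ji}$.
\end{proof}

\subsection{Rectangles}

\begin{lemma}\label{lem:flat}
There is a continuous function $\eta:\hat F\to[0,1]$, strictly increasing along
trajectories, with $\eta^{-1}(0)=\Theta$ and $\eta^{-1}(1)=\partial F$, such
that
\[
  (\eta,\varphi):\hat F\to[0,1]\times\R/\Z
\]
is an orientation preserving branched covering, unramified outside $\Sigma$.
\end{lemma}

\begin{proof}
Choose numbers $\eta_i^-<\eta_i^+$ for the invariant vertices, and put
$\eta_i^-=1$ at the arrowheads, in such a way that $\eta_0^-=0$ and
$\eta_j^+<\eta_i^-$ for each live edge $j\to i$. Set
\[
  \eta=\eta_i^-+\frac{\eta_i^+-\eta_i^-}{1+|f_i|}\ \text{ on }F_i,\qquad
  \eta=(1-\rho)\eta_j^++\rho\,\eta_i^-\ \text{ on }F_{ji}.
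\]
These functions match by Lemma~\ref{lem:growth}. In the interior of $F_i$, by
\eqref{eq:phi}, $\eta$ and $\varphi$ are locally increasing functions of the
real and imaginary parts of $-\log f_i$. Near a boundary circle of $F_i$, and
near $\Theta$, they are reparametrized polar coordinates at a zero or pole of
$f_i$. On $F_{ji}$ they are local coordinates because $n_{ji}\neq0$. Finally,
the two sides of a gluing circle are mapped to opposite sides of a level of
$\eta$.
\end{proof}

Give $\hat F$ the flat metric $d\eta^2+d\varphi^2$, which has its cone points
in $\Sigma$. We picture $\Theta$ at the top and $\partial F$ at the bottom. The
trajectories are then vertical segments, run through downwards, which begin in
$\Theta\cup\Sigma$ and end in $\Sigma\cup\partial F$.

\emph{From now on, $\theta$ is generic.} Then every stable prong begins on
$\Theta$, and every unstable prong ends on $\partial F$. In particular, $S$ is
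a bipartite graph with vertex set $\Rep\sqcup\Sigma$.

\begin{notation}\label{not:edges}
An edge $e$ of $S$ is viewed as a path in $\hat F$, from its \emph{foot}
$p_e\in\Theta$ to its \emph{head} $v\in\Sigma$. We write $\lambda_e=\lambda(v)$.
Let $\tau e$ be the edge which follows $e$ counterclockwise around $v$. Let
$u_e$ be the unstable prong which immediately precedes $e$, viewed as a path
from $v$ to $\partial F$. Thus, arriving at $v$ along $e$, one has $u_e$ on the
left and $u_{\tau e}$ on the right.
\end{notation}

\begin{lemma}\label{lem:rect}
Cutting $\hat F$ along all prongs gives rectangles $[0,1]\times I$, one for
each arc $I$ of $\Theta$ between consecutive feet. If $I$ runs from $p_e$ to
$p_g$, then the vertical sides of its rectangle are the \emph{entry side}
$e\,u_e$ and the \emph{exit side} $g\,u_{\tau g}$. Moreover, $F$ deformation
retracts onto $S$.
\end{lemma}

\begin{proof}
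A trajectory from a point of $\Theta$ which is not a foot ends on $\partial F$.
A circle of $\Theta$ without feet would thus sweep out a component of $\hat F$,
which is impossible since $F$ is connected and $m_0\geq2$. The trajectories
from the interior $I^\circ$ of an arc $I$ give an injective local isometry
$[0,1]\times I^\circ\to\hat F$, which extends continuously to $[0,1]\times I$.
Each vertical side follows an edge down to its head. The rectangle fills a
straight angle there, so the side continues along the adjacent unstable prong,
down to $\partial F$. As $\varphi$ increases to the left of the flow, this
prong is $u_e$ for the side through $p_e$, and $u_{\tau g}$ for the side
through $p_g$. A point outside the closed prongs flows back to some $I^\circ$,
so the rectangles cover $\hat F$.

For the last statement, collapse each rectangle from its bottom onto its other
three sides, and then collapse the unstable prongs from their free ends.
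\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,scale=0.95]
  \fill[gray!12] (0,0) rectangle (4,4);
  \draw[thick] (0,4)--(4,4) node[midway,above]{$I\subset\Theta$};
  \draw (0,0)--(4,0) node[midway,below]{$\partial F$};
  \draw[very thick] (0,4)--(0,2.6) node[midway,left]{$e$};
  \draw[dashed] (0,2.6)--(0,0) node[midway,left]{$u_e$};
  \draw[very thick] (4,4)--(4,2) node[pos=0.15,right]{$g$};
  \draw[dashed] (4,2)--(4,0) node[pos=0.8,right]{$u_{\tau g}$};
  \fill (0,2.6) circle (2pt);
  \fill (4,2) circle (2pt);
  \node[above] at (0,4) {$p_e$};
  \node[above] at (4,4) {$p_g$};
  \draw[->,red,thick] (2.4,2.1)--(4.7,3.1)
     node[right,black]{$\lambda>\lambda_g$: ignore $g$};
  \draw[->,red,thick] (2.4,0.6)--(4.7,1.6)
     node[right,black]{$\lambda<\lambda_g$: turn along $g$};
  \draw[->] (-2.4,1.5)--(-1.5,1.5) node[below]{$\varphi$};
  \draw[->] (-2.4,1.5)--(-2.4,2.4) node[left]{$\lambda$};
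\end{tikzpicture}
\caption{A rectangle, and the two ways to cross its exit side.}
\label{fig:rect}
\end{figure}

\section{Gyrographs}\label{s:gyro}

\subsection{A general construction}

\begin{block}
We recall the notions of \cite[\S8.1]{PS25} for a ribbon graph $S$ in which,
as in the spine, every edge runs from a vertex in a set $\Rep$ to a vertex in
its complement $\Sigma$. Each vertex in $\Rep$ has an oriented circle of
directions, of length $1$, on which its edges have distinct feet. Replacing
these vertices by the union $\Theta$ of their circles gives a graph $\hat S$.
We define $p_e$ and $\tau$ as in Notation~\ref{not:edges}.

A \emph{safe walk} turns right at every vertex. So the safe walk which leaves
$\Theta$ along an edge $g$ returns to $\Theta$ after running through
$g\,\overline{\tau g}$. A \emph{gyration} of length $L$ is a path in $\hat S$
which moves forward along $\Theta$, with unit speed, for a time $L$. When it
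meets a foot $p_g$ at a time $0<t<L$, it either \emph{ignores} $g$ or
\emph{turns} along $g$. Turning means running through $g\,\overline{\tau g}$ in
no time, and resuming from $p_{\tau g}$. We use the same name for a path in
$\hat S$ and for its image in $S$.
\end{block}

\begin{block}
Suppose we are given weights $\varsigma,\varsigma^\vee:\Sigma\to\R_{\geq0}$, a
bijection $k_\Theta$ of $\Theta$ which commutes with rotations, and an
automorphism $k$ of the ribbon graph obtained from $\hat S$ by deleting the
arcs of $\Theta$. The latter amounts to a permutation of the edges of $S$ which
commutes with $\tau$. An edge $e$ inherits the weights of its head, and it
determines two gyrations.
\begin{itemize}
\item The \emph{absolute gyration} $\delta_e$ starts at $p_{ke}$ and has length
$\varsigma_e$. It turns along an edge $g$ met at time $t$ exactly when
\begin{equation}\label{eq:abs}
  t<\varsigma_e-\varsigma_g .
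\end{equation}
\item The \emph{relative gyration} $\delta^\vee_e$ starts at $p_e$ and has
length $\varsigma_e^\vee$. It turns along an edge $g$ met at time $t$ exactly
when
\begin{equation}\label{eq:rel}
  t<\varsigma^\vee_g .
\end{equation}
\end{itemize}
\end{block}

\begin{definition}\label{def:gyro}
These data form a \emph{gyrograph} if each edge $e$ has the following two
properties.
\begin{itemize}
\item \emph{Absolute property.} The gyration $\delta_e$ ends at
$k_\Theta(p_e)$.
\item \emph{Relative property.} Take a safe walk from an interior point $z$ of
$e$, in either direction, until it reaches $\Theta$, and let $g$ be its last
edge. Then $\delta_g^\vee$ ends at a foot, and the safe walk from this foot
passes through $kz$ before it returns to $\Theta$.
\end{itemize}
The \emph{monodromy spoor} $k_S:S\to S$ of a gyrograph is given by $k_\Theta$
on $\Rep$, by $k$ on $\Sigma$, and by $k_S(\bar e)=\overline{ke}\,\delta_e$ on
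the edges. The relative property describes two paths from $z$ to $kz$, each
made of a safe walk, a gyration and a safe walk. Call them $w_+$ and $w_-$,
where $w_+$ sets out in the direction of $e$. The cycle $V_e=w_+-w_-$ is the
\emph{variation spoor} of $e$.
\end{definition}

A \emph{dual segment} $e^\vee$ is a properly embedded arc, in a thickening of
$S$, which meets $S$ only at $z$, transversely, with $e\cdot e^\vee=+1$.
Reversing the orientation of $e$ changes the sign of both $V_e$ and $e^\vee$,
so it is enough to consider our orientation.

\subsection{The invariant spine as a gyrograph}

\begin{definition}\label{def:data}
The invariant spine receives its angles and its ribbon structure from the
complex structure of $F$ near $\Rep\cup\Sigma$. For $v\in\Sigma\cap F_i$, set
\[
  \varsigma_v=h_0^{-1}-h_i^{-1}=\lambda_0-\lambda(v),\qquad
  \varsigma^\vee_v=h_i^{-1}=\lambda(v).
\]
Let $k_\Theta=G|_\Theta$. If $e$ has head $v$, let $ke$ be the edge which
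agrees with $G(e)$ near $G(v)$.
\end{definition}

These are the data of \cite[Definition 8.2.2]{PS25}. Since $G|_{F_i}$ preserves
the orientation and the trajectories, $k$ commutes with $\tau$. Moreover, in
the piece $F_i$ containing $v$, the paths $G(e)$ and $G(u_e)$ coincide with
$ke$ and $u_{ke}$.

\begin{prop}\label{prop:prongs}
Let $e$ be an edge, and set $e'=\tau^{-1}ke$. Then $\delta_e$ ends at $G(p_e)$,
the gyration $\delta_e^\vee$ ends at $p_{e'}$, and in $\hat F$ we have
\[
  G(\bar e)\simeq\overline{ke}\,\delta_e,\qquad
  G(\bar u_e)\simeq\bar u_e\,\bar e\,\delta_e^\vee\,e' .
\]
\end{prop}

\begin{proof}
Let $v$ be the head of $e$. We treat both formulas at once, by setting
\[
  (\gamma,a,b)=(G(\bar e),\lambda_e,\lambda_0)
  \qquad\text{or}\qquad
  (\gamma,a,b)=(G(\bar u_e),0,\lambda_e).
\]
The equality $a=b$ occurs only in the first case, when $v\in F_0$. Then
$G(e)=ke$ and $\delta_e$ is constant, as required. So assume $a<b$.

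\paragraph{Following $\gamma$.}
Along $\gamma$, the function $\lambda$ increases weakly from $a$ to $b$, and
$\varphi-\lambda$ is constant by Lemma~\ref{lem:shear}. Let $\gamma_s$ be the
part of $\gamma$ where $\lambda=s$. It is a point of an annulus, or a vertical
segment in some $F_i$. The only point of $\Sigma$ on $\gamma$ is its end point
$G(v)$. Hence, as $s$ runs through $(a,b)$, the set $\gamma_s$ avoids $\Sigma$
and its $\varphi$-coordinate grows with unit speed. It visits a finite sequence
of rectangles $Q_0,\dots,Q_n$, passing from the exit side of each to the entry
side of the next.

Consider such a passage, at $s\in(a,b)$, through an exit side $g\,u_{\tau g}$.
Let $F_i$ contain the head of $g$. Then $\gamma_s$ does not meet $F_i$.
Otherwise, since $a<s<b$, it would be a piece of a trajectory crossing $F_i$
from boundary to boundary, and neither $g$ nor $u_{\tau g}$ crosses $F_i$ in
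this way. As $\lambda$ is strictly monotone in the annuli, two possibilities
remain (Figure~\ref{fig:rect}).
\begin{enumerate}
\item[(i)] We have $\gamma_s\subset g$ and $s>\lambda_g$. The next rectangle
has entry side $g\,u_g$.
\item[(ii)] We have $\gamma_s\subset u_{\tau g}$ and $s<\lambda_g$. The next
rectangle has entry side $(\tau g)\,u_{\tau g}$.
\end{enumerate}

\paragraph{The homotopy.}
Rectangles are simply connected. So we may replace the part of $\gamma$ in each
of $Q_0,\dots,Q_n$ by the path, with the same end points, which goes vertically
up to $\Theta$, forward along $\Theta$, and vertically down. At a passage of
type (i), the descent cancels against the following ascent. At a passage of
type (ii), their parts in $u_{\tau g}$ cancel, leaving $g\,\overline{\tau g}$.
Thus
\[
  \gamma\simeq\nu\,\delta\,\nu',
\]
where $\nu$ is the ascent in $Q_0$, $\nu'$ is the descent in $Q_n$, and
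$\delta$ is a gyration of length $b-a$, with time $t=s-a$. It turns along $g$
exactly when $a+t<\lambda_g$. For $a=\lambda_e$ this is \eqref{eq:abs}, and for
$a=0$ it is \eqref{eq:rel}.

\paragraph{The ends.}
In the first case, $\gamma$ starts at $G(v)$ along $\overline{ke}$. So $ke$
lies on the entry side of $Q_0$, which gives $\nu=\overline{ke}$ and
$\delta=\delta_e$. As $\gamma$ ends at $G(p_e)\in\Theta$, the path $\nu'$ is
constant, and $\delta_e$ ends at $G(p_e)$.

In the second case, $\gamma$ starts at the end point of $u_e$, because $G$
fixes $\partial F$. So $Q_0$ has entry side $e\,u_e$, which gives
$\nu=\bar u_e\,\bar e$ and $\delta=\delta_e^\vee$. The path $\gamma$ arrives at
$G(v)$ along the prong $u_{ke}=u_{\tau e'}$. So $Q_n$ has exit side
$e'\,u_{\tau e'}$. Hence $\nu'=e'$, and $\delta_e^\vee$ ends at $p_{e'}$.
\end{proof}

\begin{thm}[{\cite[Theorem 8.2.3]{PS25}}]\label{thm:gyro}
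Let $\theta$ be a generic angle. With the data of Definition~\ref{def:data},
the invariant spine $S$ is a gyrograph. Under the homotopy equivalence
$S\hookrightarrow F$, its monodromy spoor corresponds to the homotopy class of
the geometric monodromy $G$, and every edge $e$ satisfies
\[
  \Var[e^\vee]=[V_e]\in H_1(F;\Z).
\]
\end{thm}

\begin{proof}
The inclusion is a homotopy equivalence by Lemma~\ref{lem:rect}. The absolute
property is part of Proposition~\ref{prop:prongs}. The maps $k_S$ and $G|_S$
agree on the vertices, and by the first formula of the proposition they are
homotopic in $F$ on each edge, with fixed end points. So they are homotopic.

Now let $z$ be an interior point of $e$, and let $v$ be the head of $e$. The
safe walk from $z$ in the direction of $e$ has last edge $\tau e$. By the
proposition, $\delta^\vee_{\tau e}$ ends at $p_{ke}$, and the next safe walk
begins with $ke$. The safe walk from $z$ in the other direction has last edge
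$e$. The gyration $\delta_e^\vee$ ends at $p_{e'}$, and the next safe walk is
$e'\,\overline{ke}$. In both cases we pass through $kz$, which proves the
relative property.

Set $W_e=\bar e\,\delta_e^\vee\,e'$. As chains, $w_+$ and $w_-$ are obtained
from $W_{\tau e}$ and $W_e$ by adding the same chain $[z,v]-[kz,G(v)]$. So
$V_e=W_{\tau e}-W_e$. The second formula of the proposition says that
$W_e\simeq u_e\,G(\bar u_e)$, and therefore
\[
  [V_e]=[G(c)-c]=\Var[c],\qquad\text{where } c=u_e-u_{\tau e}.
\]
The relative cycle $c$ is the path $\bar u_{\tau e}\,u_e$, which meets $S$ only
at $v$. If we push it off $v$ along $e$, it crosses $e$ once, from right to
left, and so becomes a dual segment. Any two dual segments of $e$ have the same
intersection numbers with the cycles of $S$, so they are homologous by
Lefschetz duality. Hence $[c]=[e^\vee]$.
\end{proof}

\begin{remark}
Let $T_e$ and $T_e^\vee$ be the lists of edges along which $\delta_e$ and
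$\delta_e^\vee$ turn. In the cellular chain complex of $S$, the monodromy and
the variation map are then given by
\[
  e\mapsto ke-\sum_{g\in T_e}(g-\tau g),\qquad
  e^\vee\mapsto W_{\tau e}-W_e,\qquad
  W_e=\tau^{-1}ke-e+\sum_{g\in T_e^\vee}(g-\tau g).
\]
\end{remark}

\subsection{Examples and the turning rules}

\begin{block}
In \cite[8.1.6]{PS25}, the conditions for turning are printed as
$t>\varsigma_e-\varsigma_g$ and $t>\varsigma_g^\vee-\varsigma_e^\vee$, in place
of \eqref{eq:abs} and \eqref{eq:rel}. The proof given there uses the first
inequality in the direction of \eqref{eq:abs}, and does not spell out the
second. The next two examples show that both corrections are needed. We use
that edges with a common head have the same value of $\varphi$, so that their
feet lie on different circles of $\Theta$.
\end{block}

\begin{example}
For $y^2-x^5$, there are two circles in $\Theta$. The set $\Sigma$ consists of
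five points with $\lambda=1/5$, each with two edges. By \eqref{eq:shear}, each
circle has five equally spaced feet. An absolute gyration has length $3/10$, so
it meets one foot, at time $1/5$. By \eqref{eq:abs} it ignores this edge. With
the printed rule it would turn and end on the other circle, and the absolute
property would fail.
\end{example}

\begin{example}
For $(y-x)(y^2-x^3)$, there are three circles. The set $\Sigma$ has three
points with $\lambda=1/3$ and four with $\lambda=1/4$, each with two edges. By
\eqref{eq:shear}, their values of $\varphi$ form a coset of $\frac13\Z$ and a
coset of $\frac14\Z$. By \eqref{eq:phi}, we can choose $\theta$ so that these
are disjoint. Then $\theta$ is generic, and there are points $v$ of the first
kind and $v'$ of the second with $\varphi(v')-\varphi(v)\in(\frac14,\frac13)$.

The two relative gyrations at $v$ end at the two feet of $G(v)$, and by
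\eqref{eq:rel} they take no turn after time $1/4$. As there are only three
circles, at least one of them meets a foot of $v'$. They cannot both do so.
Otherwise each unstable prong of $G(v)$ would bound a common rectangle with an
unstable prong of $v'$, and so would end on the boundary component of the cusp.
But $f_0$ has the form $\const\cdot\zeta^2(\zeta-1)$, and one of the two
trajectories leaving its critical point $\zeta=2/3$ ends at $\zeta=1$, which
corresponds to the line. So the other foot of $v'$ lies on the third circle.

Up to time $1/4$, the printed rule agrees with \eqref{eq:rel} for these
gyrations. It would then make one of them turn at $v'$ and end on the third
circle, where no foot has $\varphi=\varphi(G(v))$. The relative property would
fail.
\end{example}

\begin{example}
As a check, consider the branch with two Puiseux pairs of
\cite[\S8.3]{PS25}. It has six blue points with $\lambda=1/6$ and thirteen
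green points with $\lambda=2/13$. By \eqref{eq:shear}, the differences between
a blue and a green value of $\varphi$ run once through a coset of
$\frac1{78}\Z$, which is nontrivial for the angle chosen there. By
\eqref{eq:abs}, a green absolute gyration can turn along a blue edge at times
in $(0,\frac1{78})$. By \eqref{eq:rel}, a relative gyration of either color can
turn along an edge of the other color at times in $(0,\frac{12}{78})$. This
selects $1$, $12$ and $12$ pairs of points. These are the numbers of nonzero
entries in the corresponding off-diagonal blocks of the matrices $B_{1,\theta}$
and $V_{1,\theta}$ displayed there.
\end{example}

\begin{thebibliography}{AFPP17}

\bibitem[A'C75]{AC75}
N.~A'Campo.
La fonction z\^eta d'une monodromie.
\emph{Comment. Math. Helv.}, 50:233--248, 1975.

\bibitem[A'C]{ACtat}
N.~A'Campo.
T\^ete-\`a-t\^ete twists and geometric monodromy. Preprint.

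\bibitem[AFPP17]{AFPP}
N.~A'Campo, J.~Fern\'andez de Bobadilla, M.~Pe Pereira, and
P.~Portilla Cuadrado.
T\^ete-\`a-t\^ete twists, monodromies and representation of elements of mapping
class group. arXiv:1706.05580, 2017.

\bibitem[L\^e75]{Le75}
L\^e D\~ung Tr\'ang.
La monodromie n'a pas de points fixes.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 22:409--427, 1975.

\bibitem[L\^e78]{Le78}
L\^e D\~ung Tr\'ang.
The geometry of the monodromy theorem.
In \emph{C.~P.~Ramanujam, a tribute}, pages 157--173. Springer, 1978.

\bibitem[LMW89]{LMW}
L\^e D\~ung Tr\'ang, F.~Michel, and C.~Weber.
Sur le comportement des polaires associ\'ees aux germes de courbes planes.
\emph{Compositio Math.}, 72(1):87--113, 1989.

\bibitem[MM20]{MM}
H.~Maugendre and F.~Michel.
On the growth behaviour of Hironaka quotients.
\emph{J. Singul.}, 20:31--53, 2020.

\bibitem[PS17]{PS17}
P.~Portilla Cuadrado and B.~Sigur{\dh}sson.
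Mixed t\^ete-\`a-t\^ete twists as monodromies associated with holomorphic
function germs. arXiv:1712.05988, 2017.

\bibitem[PS23]{PS23}
P.~Portilla Cuadrado and B.~Sigur{\dh}sson.
The total spine of the Milnor fibration of a plane curve singularity.
arXiv:2305.12555, 2023.

\bibitem[PS25]{PS25}
P.~Portilla Cuadrado and B.~Sigur{\dh}sson.
On the integral variation map of isolated plane curve singularities.
arXiv:2512.05820, 2025.

\bibitem[Vee82]{Vee}
W.~A.~Veech.
Gauss measures for transformations on the space of interval exchange maps.
\emph{Ann. of Math. (2)}, 115:201--242, 1982.

\end{thebibliography}

\end{document}
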